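# Invertibility on the bidual quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** An operator $S$ on a Banach space $E$ induces an operator $R(S)$ on $E^{**}/E$. We prove that $R(S)$ is invertible exactly when $S$ is Fredholm, if $E$ is an $\mathcal L^1$-space, an $\mathcal L^\infty$-space, the disc algebra or $L^1/H^1_0$. Thus the essential spectrum of any operator $S$ on $L^1(\mu)$ or $C(K)$ is the spectrum of $R(S)$. More generally, a finite complex of $\mathcal L^1$-spaces, or of $\mathcal L^\infty$-spaces, is Fredholm if and only if its complex of bidual quotients is exact. The method also shows that spaces of finite flat dimension are weakly sequentially complete and have the Dunford–Pettis property. On the other hand, the range of $R$ need not be closed for non-separable $C(K)$.

*Mathematics Subject Classification:* Primary 47A53. Secondary 46B03, 46M18, 47L10.

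## Introduction

Let $W(E,F)$ denote the weakly compact operators among the bounded operators $L(E,F)$ between two Banach spaces, and write $R(E)=E^{**}/E$. The second adjoint of $S\in L(E,F)$ passes to an operator $R(S):R(E)\to R(F)$, which vanishes exactly when $S$ is weakly compact. So the weak Calkin algebra $\mathcal W(E)=L(E)/W(E)$ acts faithfully on $R(E)$. To use this action one needs to know whether it determines the quotient norm $\|\cdot\|_w$, and whether it determines the invertible elements. González, Saksman and Tylli [GST] showed that both can fail, on the $\ell^2$-sum of James' space.

The first question is by now well understood for the classical spaces. The norms $\|S\|_w$ and $\|R(S)\|$ agree on $L^1(0,1)$ by a theorem of Weis and Wolff [WW]. Their equivalence on all $L^1(\mu)$ and on $\ell^\infty$ is due to Acuaviva and Nasseri [AN], and on separable $C(K)$-spaces to Caro-Montoya, Castaño-Marín and Núñez-Alarcón [CCN].

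The second question goes back to Yang [Y2]. It asks whether the classes
$$\Phi_w(E)=\{S: S+W(E)\text{ is invertible}\},\qquad \Phi_i(E)=\{S: R(S)\text{ is invertible}\}$$
coincide. Norm estimates only show that the boundary of the spectrum of $S+W(E)$ lies in the spectrum of $R(S)$; compare [N]. The one-sided version is false: Johnson, Nasseri, Schechtman and Tkocz [JNST] found an operator $S$ on $L^1(0,1)$ with infinite-dimensional kernel for which $R(S)$ is injective, and hence bounded below by [GM]. To our knowledge the two-sided question has not been settled for $L^1(0,1)$ or for $C(0,1)$.

Our main result (Theorem 2.1) settles it for all $\mathcal L^1$- and $\mathcal L^\infty$-spaces, in the form
$$S\text{ is Fredholm}\iff R(S)\text{ is invertible},$$
and it holds for finite complexes as well as for single operators. In particular, an operator on $L^1(0,1)$ is Fredholm if and only if it and its adjoint are tauberian. Theorem 2.4 gives the same equivalence for operators on the disc algebra.

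These results rest on a factorization theorem proved in section 1. Its simplest case says that an operator into $L^1$, defined on a subspace of $L^1$ with reflexive quotient, extends to $L^1$ after a weakly compact perturbation. The obstruction to such an extension is a sequence of tensors. We remove it by lifting the tensors to measures on a semigroup and multiplying independent random elements of that semigroup.

Section 2 contains the applications. One of them concerns Wodzicki's homological dimensions [Wo], [CCG]: every infinite-dimensional reflexive space has infinite projective, flat and injective dimension (Theorem 2.3). We end with a compact space $K$ for which the range of $R$ on $L(C(K))$ is not closed (Example 2.6). Thus Theorem 2.1 applies even where the norm estimates fail.

## 1. Factorization modulo weakly compact operators

This section provides the tool for all the positive results. A *complex* is a sequence of Banach spaces and operators, all denoted by $d$, with $dd=0$. We use two formal properties of $R$, for which see [Y1] and [GST, (1.3)].

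- $R$ preserves short exact sequences. Hence, if a complex has closed ranges and homology spaces $H_j$, then its image under $R$ has homology spaces $R(H_j)$.
- There are natural isomorphisms $R(E^*)\approx R(E)^*$ which turn $R(S^*)$ into $R(S)^*$.

De Blasi's seminorm
$$\omega(T)=\inf\{\varepsilon>0: TB_E\subset D+\varepsilon B_F\text{ for some weakly compact }D\subset F\}$$
vanishes exactly on $W(E,F)$. A space is an $\mathcal L^1_\lambda$-space if each finite subset lies in a subspace that is $\lambda$-isomorphic to some $\ell^1_r$; see [LT, II.5]. If $E$ is such a space, then
$$\|T\|_w\le\lambda\,\omega(T),\qquad T\in L(E,F).\tag{1.1}$$
Indeed, let $TB_E\subset D+\varepsilon B_F$ with $D$ absolutely convex and weakly compact. On each of the subspaces $G$ just mentioned, splitting the images of the basis vectors gives an operator $V_G$ with $V_GB_G\subset\lambda D$ and $\|T_{|G}-V_G\|\le\lambda\varepsilon$. A pointwise weak limit of the $V_G$ along an ultrafilter is the required approximant.

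Call a space *admissible* if it is isomorphic to a complemented subspace of some $L^1(\mu)\oplus L^1/H^1_0$. The second summand is formed with normalized Lebesgue measure $m$ on the circle. Both summands are complemented in their biduals by projections of norm one [HWW, IV.1.1]. Every weakly compact subset of $L^1/H^1_0$ is contained in the image of a weakly compact subset of $L^1$ [Pe, Thm. 7.1].

Scalars are real in this section, and $H^\infty$ is paired with $L^1/H^1_0$ by $\operatorname{Re}\int fg\,dm$. Theorem 1.2 and Corollary 1.5 follow for complex scalars on replacing each real-linear $h$ by $x\mapsto\frac12(hx-ih(ix))$.

We say that a complex $E_1\to E_0\to E_{-1}$ is *exact in the mean* at $E_0$ if there is $\kappa<\infty$ with the following property. Whenever $(\xi_k)$ are independent, finitely valued random variables in $B_{E_0}$ with $\mathbb E\xi_k=0$ and $\mathbb E\|d\xi_k\|\to0$, one has
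$$\inf\{\mathbb E\operatorname{dist}(\xi,\kappa\, dB_{E_1}):\xi\in\operatorname{co}\{\xi_k\}\}=0.\tag{1.2}$$

**Lemma 1.1.** *Each of the following conditions implies exactness in the mean at $E_0$.*

(i) *The complex $R(E_1)\to R(E_0)\to R(E_{-1})$ is exact at $R(E_0)$.*

(ii) *The range $dE_1$ is closed and $E_0/dE_1$ does not contain $\ell^1$.*

**Proof.** (i) By the open mapping theorem there is $\kappa_0$ such that each $z\in B_{E_0^{**}}$ with $d^{**}z=0$ can be written
$$z=y+d^{**}u,\qquad y\in E_0,\quad u\in E_1^{**},\quad\|u\|\le\kappa_0.\tag{1.3}$$
Put $\kappa=2\kappa_0$ and suppose that the infimum in (1.2) is $\varepsilon>0$.

Let $\mathcal F_l$ be the finite algebra generated by $\xi_1,\dots,\xi_l$. Consider the functions that are measurable for some $\mathcal F_l$, with the norm $\mathbb E\|\cdot\|$. In this space, separate $\operatorname{co}\{\xi_k\}$ from $\{d\eta:\|\eta\|\le\kappa\text{ pointwise}\}$. The separating functional is given by a martingale $(g_l)$ in $B_{E_0^*}$, and
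$$\mathbb E\langle g_k,\xi_k\rangle\ge\varepsilon+\kappa\sup_l\mathbb E\|d^*g_l\|\qquad\text{for all }k.$$
The bounded submartingale $\|d^*g_l\|$ converges almost surely to some $a$. The bounded martingale $(\langle g_l,\xi_k\rangle)_{l\ge k}$ converges almost surely to some $\varphi_k$. Thus $\mathbb E\varphi_k\ge\varepsilon+\kappa\mathbb Ea$. Let $\varphi$ be the weak limit in $L^2$ of a subsequence of $(\varphi_k)$.

For fixed $l$, the bounded sequence $(\langle g_l,\xi_k\rangle)_{k>l}$ is orthogonal, hence weakly null in $L^2$. Mazur's theorem therefore gives convex combinations $\zeta_r=\sum_{k\ge r}t_{rk}\xi_k$ such that, almost surely as $r\to\infty$,
$$\sum_kt_{rk}\varphi_k\to\varphi,\qquad\|d\zeta_r\|\to0,\qquad\langle g_l,\zeta_r\rangle\to0\ \text{ for every }l.$$

Fix a sample point at which all these limits hold and $\varphi>\kappa a$, and evaluate everything there. Let $z\in B_{E_0^{**}}$ and $g\in B_{E_0^*}$ be $w^*$-cluster points of $(\zeta_r)$ and $(g_l)$. Then $z(g_l)=0$, $z(g)=\varphi$, $d^{**}z=0$ and $\|d^*g\|\le a$. From (1.3),
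$$\varphi=z(g-g_l)\le\langle g-g_l,y\rangle+\kappa_0(a+\|d^*g_l\|).$$
Passing to the limit along a subnet gives $\varphi\le\kappa a$, a contradiction.

(ii) Let $q$ be the quotient map onto $G=E_0/dE_1$. The space $L^2(G)$ does not contain $\ell^1$ [Pi]. The $q\xi_k$ are independent with mean zero, so they form an unconditional sequence in $L^2(G)$. If their convex combinations were bounded away from zero, they would be equivalent to the basis of $\ell^1$. Hence $\mathbb E\|q\xi\|$ is arbitrarily small for suitable $\xi\in\operatorname{co}\{\xi_k\}$. Choose pointwise $z\in dE_1$ with $\|\xi-z\|\le2\|q\xi\|$. Then $\|z\|\le3$, and the open mapping theorem supplies $\kappa$. $\square$

**Theorem 1.2.** *Let $n\ge0$ and let*
$$P_{n+1}\to P_n\to\dots\to P_0\to P_{-1}=0$$
*be a complex which is exact in the mean at $P_0,\dots,P_n$. Assume that $P_0,\dots,P_{n-1}$ are $\mathcal L^1$-spaces and that $X$ is admissible. If $T\in L(P_n,X)$ and $Td$ is weakly compact, then there is $h\in L(P_{n-1},X)$ such that $T-hd$ is weakly compact.*

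**Proof.** We may assume that $X$ is $L^1(\mu)$ or $L^1/H^1_0$. We claim that there is $C$ such that
$$\inf\{\omega(T-hd):h\in L(P_{n-1},X)\}\le C\,\omega(Td)\qquad\text{for all }T\in L(P_n,X).\tag{1.4}$$

Let us first deduce the theorem from the claim. The case $n=0$ is immediate. If $n\ge1$, choose $h_r$ with $\omega(T-h_rd)\le2^{-r}$. Then $\omega((h_{r+1}-h_r)d)\le2^{1-r}$. By (1.4) for $n-1$, followed by (1.1),
$$h_{r+1}-h_r=h_r'd+U_r+W_r,$$
where $W_r$ is weakly compact and $\sum\|U_r\|<\infty$. Put $h=h_1+\sum U_r$. Since $dd=0$,
$$\omega(T-hd)\le\omega(T-h_rd)+\|d\|\sum_{s\ge r}\|U_s\|\to0 .$$

The claim is the dual form of the following statement, whose proof is postponed. Tensor products are algebraic and carry the projective norm. The operator $d$ acts on the first factor, and $\langle T,x\otimes g\rangle=\langle Tx,g\rangle$.

**Proposition 1.3.** *There is $C$, depending only on the complex, with the following property. Let $(X,\mathcal A)$ be $(L^1(\nu),L^\infty(\nu))$ for a probability measure $\nu$, or $(L^1/H^1_0,H^\infty)$ with $\nu=m$. Put*
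$$D(\delta)=\{g\in\mathcal A:\|g\|_\infty\le1,\ \|g\|_1\le\delta\}.$$
*Suppose that $\beta_k\in\operatorname{co}\{x\otimes g:x\in B_{P_n},\ g\in D(\delta_k)\}$, where $\delta_k\to0$, and that $\|d\beta_k\|\to0$ in $P_{n-1}\otimes\mathcal A$. Then*
$$\liminf_k\,\langle T,\beta_k\rangle\le C\,\omega(Td)\qquad\text{for all }T\in L(P_n,X).$$

**Proof of (1.4).** We may take $X^*$ to be $L^\infty(\mu)$, or $H^\infty$ with $\mu=m$. Fix $\theta>C\omega(Td)$. For $0\le u\in L^1(\mu)$ give $X^*$ the norm $\max(\|g\|_\infty,\int|g|u\,d\mu)$. Let $\|\cdot\|_u$ be the resulting projective norm on $P_n\otimes X^*$. We show that for some $u$ and $k$
$$\langle T,\beta\rangle\le\theta\|\beta\|_u+k\|d\beta\|\qquad\text{for all }\beta\in P_n\otimes X^*.\tag{1.5}$$

Otherwise, for every $k$ and every choice of $u_k$ there is $\beta_k=\sum_ix_{ki}\otimes g_{ki}$ with
$$\sum_i\|x_{ki}\|\le1,\quad\|g_{ki}\|_\infty\le1,\quad\int|g_{ki}|u_k\,d\mu\le1,\quad\langle T,\beta_k\rangle>\theta+k\|d\beta_k\|.$$
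In particular $\|d\beta_k\|\le\|T\|/k$. If $\mu$ is a probability measure, the choice $u_k=k$ contradicts Proposition 1.3.

For a general $L^1(\mu)$, start with any $v_0\ge0$ of norm one. Recursively put $u_k=k(v_0+\dots+v_{k-1})$, choose $\beta_k$, and take $v_k\ge0$ of norm one whose support contains those of all $Tx_{ki}$. Let $v=\sum_{k\ge0}2^{-k-1}v_k$ and $\nu=v\mu$. Then $\int|g_{ki}|\,d\nu\le1/k+2^{-k}$. Compose $T$ with the contraction $f\mapsto(f/v)1_{\{v>0\}}$ into $L^1(\nu)$. This preserves each $\langle T,\beta_k\rangle$ and does not increase $\omega(Td)$, so Proposition 1.3 is again contradicted.

By (1.5) and the Hahn–Banach theorem there is $h_0\in L(P_{n-1},X^{**})$ with $\langle T-h_0d,\beta\rangle\le\theta\|\beta\|_u$ for all $\beta$. Another application of that theorem gives
$$(T-h_0d)B_{P_n}\subset\theta B_{X^{**}}+\theta D_u,$$
where $D_u\subset X$ is the weakly compact image of $\{f\in L^1(\mu):|f|\le u\}$. Composing $h_0$ with a norm one projection onto $X$ yields $h$ with $\omega(T-hd)\le\theta$. $\square$

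For Proposition 1.3 we need a resolution of $\mathcal A$ by spaces of measures that can be multiplied. We use the standard bar construction and its normalization [Wb, Ch. 8], applied to a convex semigroup. Products in this semigroup are sums of the form $\sum_k g_ka_{k+1}\cdots a_s$, which are familiar from the work on weak compactness in spaces of analytic functions [Pe], [B2].

Let $V_{-1}=\mathbf R\times\mathcal A\times\mathcal A$, with the maximum norm and the product of upper triangular matrices,
$$(s,g,a)(s',g',a')=(ss',\ sg'+ga',\ aa').$$
Identify $g\in\mathcal A$ with $(0,g,0)$. Note that
$$(1,g',a')\,g\,(1,g'',a'')=ga''.\tag{1.6}$$
The set $M_0=\{(1,g,a):|g|+|a|\le1\}$ is convex and closed under products. Its convex subsets
$$M_0(\delta)=\{(1,g,a)\in M_0:\|1-a\|_1\le\delta\}$$
satisfy $M_0(\delta)M_0(\delta')\subset M_0(\delta+\delta')$. If $(1,g,a)\in M_0(\delta)$, then $g\in D(\delta)$.

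For $j\ge0$ define recursively:

- $V_j$ is the convolution algebra of finitely supported real measures on the semigroup $M_j$, with the variation norm. The point mass at $x$ is $[x]$.
- $M_{j+1}\subset V_j$ is the convex semigroup of probability measures.

Starting from $M_0(\delta)$ we obtain in the same way subspaces $V_j(\delta)$ and convex sets $M_j(\delta)$. By induction $M_j(\delta)M_j(\delta')\subset M_j(\delta+\delta')$. For a Banach space $P$, the norm on $P\otimes V_j$ is $\|\sum_xy(x)\otimes[x]\|=\sum_x\|y(x)\|$. Subspaces of $P\otimes V_j$ always carry this norm.

Define linear contractions $\partial_i:V_j\to V_{j-1}$ and $s_i:V_j\to V_{j+1}$, for $0\le i\le j$, by
$$\partial_0[x]=x,\quad s_0[x]=[[x]],\qquad\partial_i[x]=[\partial_{i-1}x],\quad s_i[x]=[s_{i-1}x]\quad(i\ge1),$$
where $x\in M_j\subset V_{j-1}$. They map $M_{j+1}(\delta)$ into $M_j(\delta)$ and $M_{j+2}(\delta)$ respectively. Each $\partial_i$ is an algebra homomorphism, and
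$$\partial_i\partial_l=\partial_{l-1}\partial_i\ \ (i<l),\qquad\partial_{i+1}s_i=Id,\qquad\partial_ls_i=s_i\partial_{l-1}\ \ (l>i+1).\tag{1.7}$$
These assertions are checked on point masses for $i=0$ and follow by induction on $i$.

Write $\partial=\partial_0$. Let $N_j$ consist of the $b\in V_j$ of total mass zero with $\partial_ib=0$ for $1\le i\le j$. Put $N_j(\delta)=N_j\cap V_j(\delta)$.

**Lemma 1.4.** *Let $j\ge0$ and $\delta>0$.*

(i) *$N_j$ is a two-sided ideal of $V_j$. If $j\ge1$, then $\partial N_j\subset N_{j-1}$ and $\partial\partial N_j=0$.*

(ii) *There is a projection $\Pi$ of $V_j$ onto $N_j$ with $\|\Pi\|\le2^{j+1}$ which preserves every $V_j(\delta)$.*

(iii) *Each $g\in D(\delta)$ equals $\partial b$ for some $b\in N_0(\sqrt{2\delta})$ with $\|b\|\le2$.*

(iv) *Let $P$ be an $\mathcal L^1_\lambda$-space. If $z\in P\otimes N_j(\delta)$ and $\partial z=0$, then $z=\partial b$ for some $b\in P\otimes N_{j+1}(\delta)$ with $\|b\|\le\lambda\|z\|$.*

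**Proof.** (i) $N_j$ is an intersection of kernels of homomorphisms. The rest follows from $\partial_i\partial=\partial\partial_{i+1}$, since $\partial$ preserves total mass.

(ii) For $j=0$ put $\Pi[x]=[x]-[(1,0,1)]$. For $j\ge1$ put
$$\Pi=(Id-s_0\partial_1)(Id-s_1\partial_2)\cdots(Id-s_{j-1}\partial_j).$$
This operator fixes $N_j$. By (1.7), if $\partial_lb=0$ for all $l>i$, then $\partial_l(b-s_{i-1}\partial_ib)=0$ for all $l\ge i$. As $\partial_1$ preserves total mass, $\Pi$ maps into $N_j$.

(iii) For $L^\infty(\nu)$ let $a=1-|g|/2$. For $H^\infty$ let $a$ be the outer function with this modulus and $a(0)>0$. Then $a(0)\ge e^{-\delta}$, so $\|1-a\|_2^2\le2-2a(0)\le2\delta$. In both cases take
$$b=[(1,g/2,a)]-[(1,-g/2,a)].$$

(iv) First let $P=\mathbf R$. Write $z=t(x-y)$ with $t=\|z\|/2$ and $x,y\in M_{j+1}(\delta)$. If $z\neq0$, then $\partial_ix=\partial_iy$ for $0\le i\le j$, so $b=t([x]-[y])$ works. For $P=\ell^1_r$ argue coordinatewise. In general the finitely many values of $z$ lie in a subspace that is $\lambda$-isomorphic to some $\ell^1_r$. $\square$

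**Proof of Proposition 1.3.** Let $0\le p\le n$. By a *ladder* of length $p$ and bound $\rho$ we mean sequences
$$b_{j,k}\in P_{n-j}\otimes N_j(\delta_k)\qquad(0\le j\le p,\ k\in\mathbf N),$$
for some $\delta_k\to0$, such that $\|b_{j,k}\|\le\rho$, $\ \partial b_{0,k}\in P_n\otimes\mathcal A$, and
$$\|\partial b_{j,k}-db_{j-1,k}\|\to0\quad(1\le j\le p),\qquad\|db_{p,k}\|\to0.\tag{1.8}$$
Its *value* is $\liminf_k\langle T,\partial b_{0,k}\rangle$. We build a ladder of length $n$ and then shorten it without decreasing its value. The null sequence $(\delta_k)$ may change from one step to the next. Fix constants $\lambda$ and $\kappa$ that serve for the whole complex.

*Step 1. There is a ladder of length $n$ with $\partial b_{0,k}=\beta_k$, whose bound depends only on the complex.*

Lemma 1.4.iii gives $b_{0,k}$ of norm at most $2$. Suppose that $b_{0,k},\dots,b_{j,k}$ satisfy the first part of (1.8), where $j<n$. Put $z_k=db_{j,k}$. Then $\partial z_k=d\partial b_{j,k}\to0$. This is the hypothesis if $j=0$, and it follows from $dd=0$ if $j\ge1$.

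There are $e_k\in P_{n-j-1}\otimes N_j(\delta_k)$ with $\partial e_k=\partial z_k$ and $\|e_k\|\to0$. For $j\ge1$ apply Lemma 1.4.iv to $\partial z_k$. For $j=0$ choose $\varepsilon_k\to0$ with $\|d\beta_k\|<\varepsilon_k^2$. For large $k$, the tensor $d\beta_k/\varepsilon_k$ is then a convex combination of tensors $y\otimes g$ with $\|y\|\le1$ and $g\in D(\varepsilon_k)$, and Lemma 1.4.iii applies.

Now Lemma 1.4.iv gives $b_{j+1,k}$ with $\partial b_{j+1,k}=z_k-e_k$. After discarding finitely many $k$ we have $\|b_{j+1,k}\|\le\lambda(\|d\|\,\|b_{j,k}\|+1)$. Finally $db_{n,k}=0$, because $P_{-1}=0$.

*Step 2. Given a ladder of length $p$ and bound $\rho$, there is a ladder $(b'_{j,r})$ of the same length and bound, and of no smaller value, together with $c_r\in P_{n-p+1}\otimes N_p(\delta_r')$, where $\delta'_r\to0$, such that*
$$\|c_r\|\le2^{p+1}\kappa\rho,\qquad\|b'_{p,r}-dc_r\|\to0.\tag{1.9}$$

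Write $\gamma_k=\partial b_{0,k}$. The functional $a\mapsto\langle T,\gamma_ka\rangle$ on $\mathcal A$ is given by an integrable function. After passing to a subsequence we may therefore assume that $\sum\delta_k<\infty$ and, with $\delta'_r=\sum_{k\ge r}\delta_k$, that
$$|\langle T,\gamma_ka\rangle-\langle T,\gamma_k\rangle|\le1/k\quad\text{if }\|a\|_\infty\le1\text{ and }\|1-a\|_1\le\delta'_{k+1}.\tag{1.10}$$

Write $b_{p,k}=\sum_xy_k(x)\otimes[x]$. Let $\pi_k\in M_{p+1}(\delta_k)$ be the probability measure proportional to $\|y_k(x)\|$, chosen arbitrarily if $b_{p,k}=0$. Take independent random points $x_k\in M_p(\delta_k)$ with laws $\pi_k$, and put $\xi_k=y_k(x_k)/\pi_k(x_k)$. Then
$$b_{p,k}=\mathbb E(\xi_k\otimes[x_k]),\qquad\|\xi_k\|\le\rho,\qquad\mathbb E\|d\xi_k\|=\|db_{p,k}\|\to0 .$$
Moreover $\mathbb E\xi_k=0$, since the members of $N_p$ have mass zero.

Fix $r$ and apply exactness in the mean at $P_{n-p}$ to $(\xi_k/\rho)_{k\ge r}$. We get a convex combination $\xi=\sum_{k=r}^st_k\xi_k$ and a finitely valued random variable $\eta$ in $P_{n-p+1}$ with
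$$\|\eta\|\le\kappa\rho,\qquad\mathbb E\|\xi-d\eta\|<1/r.$$
Put $\pi_{j,k}=\partial^{\,p-j}\pi_k\in M_{j+1}(\delta_k)\subset V_j$ for $-1\le j\le p$, and define
$$b'_{j,r}=\sum_{k=r}^st_k\ \pi_{j,r}\cdots\pi_{j,k-1}\ b_{j,k}\ \pi_{j,k+1}\cdots\pi_{j,s}\qquad(0\le j\le p).$$
The products act on the second tensor factor. Since $N_j$ is an ideal, $b'_{j,r}\in P_{n-j}\otimes N_j(\delta_r')$. Convolution with a probability measure is contractive and commutes with $d$. Also $\partial$ is a homomorphism with $\partial\pi_{j,k}=\pi_{j-1,k}$. Hence the bound $\rho$ and the relations (1.8) persist.

Write $\pi_{-1,k}=(1,g_k,a_k)$. By (1.6),
$$\partial b'_{0,r}=\sum_{k=r}^st_k\,\gamma_k\,a_{k+1}\cdots a_s\in P_n\otimes\mathcal A .$$
Since $\|1-a_{k+1}\cdots a_s\|_1\le\delta'_{k+1}$, (1.10) shows that the value has not decreased.

At the top of the ladder, independence gives
$$b'_{p,r}=\mathbb E\big(\xi\otimes[x_r\cdots x_s]\big).$$
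Put $c_r=\Pi\,\mathbb E(\eta\otimes[x_r\cdots x_s])$. As $\Pi b'_{p,r}=b'_{p,r}$, we obtain $\|b'_{p,r}-dc_r\|\le2^{p+1}/r$. This proves (1.9).

*Step 3. Shortening.* Suppose that $p\ge1$. Delete $b'_{p,r}$ and replace $b'_{p-1,r}$ by $b'_{p-1,r}-\partial c_r$. Its image under $\partial$ is unchanged, because $\partial\partial c_r=0$. Moreover
$$d(b'_{p-1,r}-\partial c_r)=(db'_{p-1,r}-\partial b'_{p,r})+\partial(b'_{p,r}-dc_r)\to0 .$$
So we have a ladder of length $p-1$ and bound $(1+2^{p+1}\kappa)\rho$, of no smaller value.

After $n$ repetitions we reach a ladder of length $0$. Its bound $\rho$ depends only on the complex, and its value is at least $\liminf\langle T,\beta_k\rangle$. Apply Step 2 once more. Since $c_r$ is supported by $M_0(\delta_r')$, (1.9) gives
$$\langle T,\partial b'_{0,r}\rangle\le2\kappa\rho\,\sup\{\langle Tdy,g\rangle:y\in B_{P_{n+1}},\ g\in D(\delta'_r)\}+o(1).$$
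Weakly compact subsets of $X$ lie in images of uniformly integrable sets. The upper limit of the supremum is therefore at most $\omega(Td)$. This proves Proposition 1.3 with $C=2\kappa\rho$, and with it Theorem 1.2. $\square$

**Corollary 1.5.** *Let $\dots\to P_1\to P_0\to0$ be a complex of $\mathcal L^1$-spaces which is exact in the mean at every $P_j$. Let $0\to Y_n\to\dots\to Y_0\to0$ be a complex of admissible spaces. Suppose that $T_j\in L(P_j,Y_j)$ satisfy $T_jd=dT_{j+1}$, where $T_{n+1}=0$. Then there are $h_j\in L(P_j,Y_{j+1})$, with $h_{-1}=0$ and $h_n=0$, such that*
$$T_j-dh_j-h_{j-1}d\quad\text{is weakly compact for }0\le j\le n.$$

**Proof.** Write $\equiv$ for equality modulo weakly compact operators. Suppose that $U=T_j-dh_j$ satisfies $Ud\equiv0$, as it does for $j=n$. Theorem 1.2 gives $h_{j-1}$ with $U\equiv h_{j-1}d$. If $j\ge1$, then
$$(T_{j-1}-dh_{j-1})d\equiv dT_j-dU=ddh_j=0,$$
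so the construction continues downwards. $\square$

## 2. Spectral properties of $R$

We now apply the factorization theorem. Scalars may be real or complex. A finite complex is *Fredholm* if all its homology spaces are finite-dimensional; its ranges are then closed. By the closed range theorem, a finite complex is exact, or Fredholm, if and only if its dual is.

**THEOREM 2.1.** *Let $0\to E_n\to\dots\to E_0\to0$ be a complex of $\mathcal L^1$-spaces, or a complex of $\mathcal L^\infty$-spaces. It is Fredholm if and only if*
$$0\to E_n^{**}/E_n\to\dots\to E_0^{**}/E_0\to0$$
*is exact.*

**Proof.** Necessity holds for all Banach spaces, since $R$ preserves short exact sequences and annihilates finite-dimensional spaces.

For sufficiency, note that both conditions are unchanged on passing to the dual complex. The dual of an $\mathcal L^1$-space is an $\mathcal L^\infty$-space. The dual of an $\mathcal L^\infty$-space is an $\mathcal L^1$-space which is isomorphic to a complemented subspace of some $L^1(\mu)$ [LT, II.5]. After dualizing once or twice, we may thus assume that every $E_j$ is of this last kind.

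By Lemma 1.1.i, Corollary 1.5 applies to the identity of the complex. It gives
$$dh_j+h_{j-1}d=Id-W_j$$
with $W_j$ weakly compact. The operators $W_j$ commute with $d$, so $W_j$ preserves $Z_j=\{x\in E_j:dx=0\}$. The Dunford–Pettis property of $E_j$ makes $W_j^2$ compact. Hence $(Id-W_j^2)Z_j$ has finite codimension in $Z_j$. But
$$(Id-W_j^2)z=dh_j(Id+W_j)z,\qquad z\in Z_j.$$
So $dE_{j+1}$ has finite codimension in $Z_j$. $\square$

Recall that $S$ is *tauberian* if $R(S)$ is injective.

**Corollary 2.2.** (i) *Let $E$ be an $\mathcal L^1$- or an $\mathcal L^\infty$-space. Then $\Phi_i(E)=\Phi_w(E)$ is the class of Fredholm operators. Hence $R(\mathcal W(E))$ is inverse closed in $L(E^{**}/E)$.*

(ii) *If in addition $E$ is complex, then $\sigma_e(S)=\sigma(R(S))$ for all $S\in L(E)$. The essential Taylor spectrum of a commuting tuple $(S_1,\dots,S_n)$ is the Taylor spectrum of $(R(S_1),\dots,R(S_n))$.*

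(iii) *An operator $S$ on $L^1(0,1)$ is Fredholm if and only if $S$ and $S^*$ are tauberian.*

**Proof.** For (i) and (ii), apply Theorem 2.1 to complexes with two terms and to Koszul complexes. For (iii), a theorem of González and Martínez-Abejón [GM] states that $R(S)$ is bounded below for every tauberian operator $S$ on $L^1(0,1)$. If $S^*$ is tauberian, then $R(S)^*$ is injective, so $R(S)$ also has dense range. $\square$

**Remarks.** Neither half of the hypothesis gives the corresponding half of the conclusion. For injectivity this is the example in [JNST]. For surjectivity, take an operator $S$ on $\ell^1$ whose range is the kernel of a quotient map onto $\ell^2$. Then $R(S)$ is onto, but $S$ has an infinite-dimensional cokernel. A resolution of $\ell^2$ by copies of $\ell^1$ shows that the complex in Theorem 2.1 has to be finite.

A Banach space $Z$ has *finite flat dimension* if there is an exact sequence
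$$0\to Y_n\to\dots\to Y_0\xrightarrow{\ q\ }Z\to0\tag{2.1}$$
in which the $Y_j$ are $\mathcal L^1$-spaces. It has *finite projective dimension* if they can be taken of the form $\ell^1(\Gamma)$. *Finite injective dimension* is defined by reversing the arrows and using injective spaces. Bourgain's uncomplemented copy of $\ell^1$ in $\ell^1$ [B1] gives non-trivial examples. Wodzicki [Wo] expected these dimensions to be infinite for most classical spaces; see also [CCG, Problem 1].

**Theorem 2.3.** *A Banach space of finite flat dimension is weakly sequentially complete and has the Dunford–Pettis property. A space of finite projective dimension has the Schur property. In particular, the projective, flat and injective dimensions of every infinite-dimensional reflexive space are infinite.*

**Proof.** Suppose first that the $Y_j$ in (2.1) are isomorphic to complemented subspaces of $L^1$-spaces. We show that every weak Cauchy sequence $(z_k)$ in $Z$ lifts to a relatively weakly compact sequence in $Y_0$.

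The operator $\ell^1\to Z$ with $e_k\mapsto z_k$ is weakly conditionally compact, because its adjoint takes values in the separable space $c$. By [DFJP] and [We] it factors through a space $G$ not containing $\ell^1$; compare [GST, (2.3)]. So $\{z_k\}\subset SB_G$ for some $S\in L(G,Z)$.

Take an exact sequence $\dots\to P_1\to P_0\xrightarrow{\,Q\,}G\to0$ with $P_j=\ell^1(\Gamma_j)$. The complex $\dots\to P_1\to P_0\to0$ is exact in the mean at $P_0$ by Lemma 1.1.ii, and elsewhere by Lemma 1.1.i. Projectivity gives $T_j\in L(P_j,Y_j)$ with $qT_0=SQ$ and $T_jd=dT_{j+1}$. By Corollary 1.5, some $U=T_0-dh_0$ is weakly compact. Since $qU=SQ$, we get $z_k=qy_k$ with $\{y_k\}$ relatively weakly compact.

It follows that $(z_k)$ converges weakly, and in norm if $Y_0=\ell^1(\Gamma)$. If $z_k^*\to0$ weakly in $Z^*$, then $\langle z_k^*,z_k\rangle=\langle q^*z_k^*,y_k\rangle\to0$ by the Dunford–Pettis property of $Y_0$. So $Z$ has that property too.

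For arbitrary $\mathcal L^1$-spaces $Y_j$, apply this to the bidual of (2.1). Weak sequential completeness and the Dunford–Pettis property both pass from $Z^{**}$ to $Z$. Finally, if $Z$ has finite injective dimension, then $Z^*$ has finite flat dimension. A reflexive space with the Dunford–Pettis property is finite-dimensional. $\square$

For a quotient of $\ell^1$ by a copy of $\ell^1$, the Schur property also follows from Kalton's results on $C(K)$-valued extensions [K1], [K2].

We turn to the disc algebra $A$. Here the factorization theorem controls the cokernel, and the kernel needs a further argument.

**Theorem 2.4.** *Let $E$ be $A$ or $L^1/H^1_0$. Then $S\in L(E)$ is Fredholm if and only if $R(S)$ is invertible.*

**Proof.** Let $L$ be $M(\mathbf T)$ or $L^1$, and let $q:L\to X=L/H^1_0$ be the quotient map. By the F. and M. Riesz theorem,
$$A^*=M(\mathbf T)/H^1_0=L^1/H^1_0\oplus M_s,$$
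where $M_s$ is the space of singular measures. So it suffices to prove that $U\in L(X)$ is Fredholm if $R(U)$ is invertible.

The space $X$ is admissible. Its weakly compact sets lift to $L$, so it has the Dunford–Pettis property. Since $H^1_0$ is complemented in its bidual, Lindenstrauss' lifting principle [KP, Prop. 2.1] shows that every operator from an $\mathcal L^1$-space into $X$ lifts through $q$. We also need the following lemma, which is proved afterwards.

**Lemma 2.5.** *If $h\in L(L^1,A^*)$ is weakly compact on $H^1_0$, then $\|hf_k\|\to0$ for every weakly null sequence $(f_k)$ in $H^1_0$.*

Let $G$ be the kernel of the surjection $(x,f)\mapsto Ux-qf$ from $X\oplus L$ onto $X$. Let $T:G\to X$ and $d:G\to L$ be the coordinate maps. Then $R(G)$ is the kernel of $(x,f)\mapsto R(U)x-R(q)f$, so $R(d)$ is bijective. Theorem 1.2, applied to $0\to G\to L\to0$, gives $h\in L(L,X)$ with $R(T)=R(h)R(d)$. As $UT=qd$, we obtain
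$$R(U)R(h)=R(q).\tag{2.2}$$
Thus $W=q-Uh$ is weakly compact.

Suppose that $UX$ has infinite codimension. By [LS] there is a compact $V$ such that $Y=X/\overline{(U+V)X}$ is infinite-dimensional. If $Q$ is the quotient map onto $Y$, then $Qq=QW-QVh$ is a weakly compact surjection. So $Y$ is reflexive, and $QW$ is compact by the Dunford–Pettis property of $X$. Then $Qq$ is a compact surjection onto $Y$, which is impossible.

The kernel $N$ of $U$ is reflexive, because $R(U)$ is injective. Choose $\tilde U\in L(L)$ with $q\tilde U=Uq$. By (2.2) and the injectivity of $R(U)$, both $h_{|H^1_0}$ and $q-h\tilde U$ are weakly compact. Let $(x_k)$ be weakly null in $N$. After passing to a subsequence, $x_k=qf_k$ with $(f_k)$ weakly null in $L$. Then $(\tilde Uf_k)$ is weakly null in $H^1_0$. Lemma 2.5 and the Dunford–Pettis property of $L$ give
$$x_k=h\tilde Uf_k+(q-h\tilde U)f_k\to0 .$$
Hence $N$ is finite-dimensional. $\square$

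**Proof of Lemma 2.5.** We adapt the idea of Helson's translation lemma [Ru, 3.5.1]. Write $h=qb$ with $b\in L(L^1,M(\mathbf T))$. The set $hB_{H^1_0}$ lifts to a weakly compact set of measures. So there are a finite measure $\nu\ge m$ and constants $C_\varepsilon$, for $\varepsilon>0$, with
$$|\langle bf,g\rangle|\le\|f\|_1\big(\varepsilon\|g\|_\infty+C_\varepsilon\|g\|_{L^1(\nu)}\big),\qquad f\in H^1_0,\ g\in A.\tag{2.3}$$

Suppose that the conclusion fails. Along a subsequence there are $\theta>0$ and $g_k'\in B_A$ with $|\langle bf_k,g_k'\rangle|>\theta$. We may assume that each Fourier coefficient of $g_k'$ converges and that $|\langle bf_k,g'_{k-1}\rangle|<\theta/2$. Put $g_k=(g_k'-g'_{k-1})/2\in B_A$. Each Fourier coefficient of $g_k$ tends to zero, and $|\langle bf_k,g_k\rangle|\ge\theta/4$.

Represent $b$ by a bounded $w^*$-measurable family of measures. This gives a measure $\pi$ on $\mathbf T^2$ with
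$$\langle bf,g\rangle=\int f(s)g(t)\,d\pi(s,t),\qquad f\in L^1,\ g\in C(\mathbf T),$$
such that the first marginal of $|\pi|$ is at most $\|b\|m$. The functions $f_k\otimes g_k$ are uniformly integrable for $|\pi|$. We may thus assume that they converge weakly to some $\psi$ in $L^1(|\pi|)$, and that $|f_k|\to w$ weakly in $L^1$. The measure $\tau=\psi\pi$ satisfies $|\tau(\mathbf T^2)|\ge\theta/4$.

The sequence $f_k\otimes g_k$ is weakly null in $L^1(m\times\nu)$, since it is uniformly integrable and its integrals over rectangles tend to zero. Test it on sets which avoid the singular part of $\pi$ and on which the density of $\pi$ is bounded. We find that $\tau$ vanishes on all such sets. So $\tau$ is singular with respect to $m\times\nu$.

Now let $f$ and $g$ be trigonometric polynomials. The Fourier coefficients of $f_k$ and $g_k$ tend to zero. Hence $\operatorname{dist}(ff_k,H^1_0)\to0$ in $L^1$ and $\operatorname{dist}(gg_k,A)\to0$ in $C(\mathbf T)$. By (2.3),
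$$\Big|\int f\otimes g\,d\tau\Big|=\lim_k|\langle b(ff_k),gg_k\rangle|\le\|fw\|_1\big(\varepsilon\|g\|_\infty+C_\varepsilon\|g\|_{L^1(\nu)}\big)$$
for every $\varepsilon>0$. Thus $\tau$ defines a weakly compact operator from $L^1(w\,dm)$ into $L^1(\nu)$. Such an operator has a Bochner integrable density [DU, III.2]. So $\tau$ is absolutely continuous with respect to $m\times\nu$. Therefore $\tau=0$, a contradiction. $\square$

For instance, $A$ is not isomorphic to the kernel of Paley's surjection $f\mapsto(\hat f(2^k))$ from $A$ onto $\ell^2$.

**Problem.** Does $\Phi_i(E)=\Phi_w(E)$ hold for $E=H^\infty$, or for every $C^*$-algebra? Theorem 2.4 covers only the $w^*$-continuous operators on $H^\infty$.

For metrizable $K$ one has $\|S\|_w\le2\|S^*\|_w$ on $L(C(K))$ by [CCN]. Our last result shows that no such estimate holds for general $K$. We use real scalars. Free sets are used in a related way in [AM].

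**Example 2.6.** *There are a compact space $K$ and operators $S_n\in L(C(K))$ with*
$$\|S_n\|_w\ge1,\qquad\|S_n^*\|_w\le1/n,\qquad\|R(S_n)\|\le2/n .$$
*Hence $R(\mathcal W(C(K)))$ is inverse closed but not closed.*

**Proof.** Let $G=\{-1,1\}^\Gamma$, where $|\Gamma|=\aleph_\omega$. Let $\mu$ be its Haar measure and $w_F$, for finite $F\subset\Gamma$, its Walsh functions. For $\varepsilon>0$ consider the $w^*$-compact set
$$K_\varepsilon=\{g\mu+\sigma:\|g\|_\infty\le1,\ \|\sigma\|\le\varepsilon\}\subset M(G)$$
and the operator $S:C(G)\to C(K_\varepsilon)$ given by $Sf(\tau)=\int f\,d\tau$. Its adjoint maps the unit ball onto $K_\varepsilon$, so $\omega(S^*)\le\varepsilon$. Thus $\|S^*\|_w\le\varepsilon$ by (1.1), and $\|R(S)\|\le2\varepsilon$ by [GST, Prop. 1.4].

It suffices to show that $\|S\|_w\ge1$. We can then take for $K$ the one-point compactification of the disjoint union of $G$ and the $K_{1/n}$.

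Suppose that $V$ is weakly compact and $\theta=\|S-V\|<1$. Fix $t=2^{-k}\le\varepsilon/2$ so small that $\alpha=1-t^2-\theta(1+t)>0$. Weak compactness gives a finite positive measure $\nu$ on $G$ with
$$\|Vf\|\le\tfrac12t\alpha\|f\|_\infty+\int|f|\,d\nu,\qquad f\in C(G).\tag{2.4}$$

By the Stone–Weierstrass theorem, for each $F$ there is a countable set $\phi(F)\subset\Gamma$ such that $Vw_F(\tau)$ depends only on the Walsh coefficients $\hat\tau(F')$ with $F'\subset\phi(F)$. We may assume that $\phi$ is increasing. For every $N$ there is an $N$-point set $\Lambda\subset\Gamma$ with
$$\phi(F)\cap\Lambda\subset F\qquad\text{for all }F\subset\Lambda .$$
This is Kuratowski's free set theorem. To prove it when $|\Gamma|\ge\aleph_N$, choose $\Gamma'\subset\Gamma$ of size $\aleph_{N-1}$ and a point $\gamma$ outside $\Gamma'$ and all $\phi(F)$, $F\subset\Gamma'$. Then apply induction to $F\mapsto\phi(F\cup\{\gamma\})\cap\Gamma'$.

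Take $N=2^r-1$ with $r\ge2k$, and identify $\Lambda$ with $\mathbf F_2^r\setminus\{0\}$. For $x\in\Lambda$ let $w_x$ be the Walsh function of $\{y\in\Lambda:x\cdot y=1\}$. Then $w_xw_{x'}=w_{x+x'}$, where $w_0=1$. These $N$ sets are distinct and of equal size, so none contains another. Hence, for $\tau=(\sum_{x\in\Lambda}c_xw_x)\mu\in K_\varepsilon$, the number $Vw_x(\tau)$ is a function $v_x(c_x)$ of $c_x$ alone. Put $\psi_x=\frac12(v_x(t)-v_x(-t))$.

Let $u=t\sum_{x\in\Sigma}\pm w_x$, where $\Sigma\subset\Lambda$, and assume that $u\mu\in K_\varepsilon$. Averaging over the translates $u^z$ of $u$ gives
$$\int_G(Vu^z)(u^z\mu)\,d\mu(z)=t\sum_{x\in\Sigma}\psi_x.\tag{2.5}$$
We use this identity twice.

First let $H\subset\mathbf F_2^r$ be a subspace with basis $x_1,y_1,\dots,x_k,y_k$. The function
$$\prod_{i=1}^k\tfrac12(1+w_{x_i}+w_{y_i}-w_{x_i+y_i})$$
is unimodular. It equals $t+u$, with $u$ as above and $\Sigma=H\setminus\{0\}$. Thus $u\mu\in K_\varepsilon$, $\|u\|_\infty\le1+t$ and $(Su^z)(u^z\mu)=1-t^2$. By (2.5), $t\sum_{x\in H\setminus\{0\}}\psi_x\ge\alpha$. Averaging over all $H$ of dimension $2k$ yields
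$$\sum_{x\in\Lambda}\psi_x\ge Nt\alpha .$$

Next let $u=t\sum_{x\in\Lambda}w_x$. Then $\|u\|_1\le2t\le\varepsilon$ and $\|u\|_\infty=tN$. From (2.4), (2.5) and Fubini's theorem,
$$\sum_{x\in\Lambda}\psi_x\le\tfrac12Nt\alpha+2\|\nu\| .$$
The two estimates are incompatible for large $N$. $\square$
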